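\documentclass[envcountsame,runningheads]{llncs}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IRc}{\IR_{\mathrm{c}}}
\newcommand{\Graph}{\operatorname{Graph}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\person}[1]{\textsc{#1}}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{Effective Open Mapping Theorems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A real function $f$ is \emph{effectively open} if a Turing Machine can
convert every list of rational balls with union $U$ into a list with
union $f[U]$. Ziegler established this property for computable
functions under effective versions of the hypotheses of several
classical Open Mapping Theorems.

We give a short proof of his theorem. It rests on two explicit formulas
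for the radius of a ball inside the image. They are correct for every
choice of their parameters, so a machine may simply try all rational
choices. Moduli of openness, multi-valued computation, the mapping
degree and the Inverse Function Theorem are not needed, and the
assumptions that the derivative or a radius of injectivity be
computable disappear. We also shorten the proof of the companion
theorem on semi-algebraic functions.
\end{abstract}

\section{Introduction}
Computable real functions permit the calculation of \emph{pre}-images
of open sets \cite[\textsc{Lemma~6.1.7}]{Weihrauch}. Images are more
delicate. Evaluating $f$ may show that it comes close to a point $y$,
whereas a machine which lists a ball around $y$ must be sure that every
value in this ball is attained exactly.

Write $B(y,r)$ for the open Euclidean ball with center $y$ and radius
$r$; it is empty if $r\leq0$. A ball is \emph{rational} if its center
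is rational and its radius is rational and positive. A set is
\emph{r.e.~open} if it is the union of a recursively enumerable family
of rational balls. Computability of real functions is understood as in
\cite{Weihrauch}.

\begin{definition} \label{defOpen}
An open function $f:X\to\IR^m$ on an r.e.~open set $X\subseteq\IR^n$ is
\textsf{effectively open} if some Turing Machine, reading any list of
rational balls with union $U\subseteq X$, prints a list of rational
balls with union $f[U]$.
\end{definition}

Effective Open Mapping Theorems were obtained by \person{Hertling}
\cite{Hertling} in Complex Analysis and by \person{Brattka}
\cite{Brattka} in Functional Analysis. Our subject is the following
result of \person{M.~Ziegler} \cite[\textsc{Theorem~12}]{Ziegler}.

\begin{theorem} \label{thZiegler}
For r.e.~open $X\subseteq\IR^n$ and computable $f:X\to\IR^m$, each of
these conditions implies that $f$ is effectively open:
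\begin{enumerate}
\item[a)] $f$ is open and $m=1$; or, more generally, $f$ is open and
  $f[B]$ is convex for every open ball $B\subseteq X$.
\item[b)] $f$ is affine and surjective.
\item[c)] $f$ is $C^1$, and its derivative is computable and of rank
  $m$ at every point.
\item[d)] $m=n$, and there is a computable multi-valued
  $h:X\rightrightarrows\IN$ such that $f$ is injective on
  $B(x,2^{-\ell})\cap X$ for all $x\in X$ and $\ell\in h(x)$.
\item[e)] $m=n$, and either $f$ is injective, or $X$ is bounded and $f$
  extends to a computable locally injective function on $\overline{X}$.
\end{enumerate}
\end{theorem}

The original proof has several layers. Effective openness is first
characterized by computable multi-valued moduli of openness. This
requires making multi-valued functions bounded on compact sets, by
means of the signed digit representation
\cite[\textsc{Theorem~8, Lemma~10}]{Ziegler}. Item~d) then uses the
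mapping degree \cite[\textsc{Lemma~14}]{Ziegler}, and Item~c) builds an
effective Inverse Function Theorem on top of that
\cite[\textsc{Theorem~13}]{Ziegler}. \person{McNicholl}
\cite{McNicholl} later derived the latter theorem from a computable
Implicit Function Theorem. Item~a) is treated separately, through
earlier results on converting between representations of convex sets.

We keep \person{Ziegler}'s plan of exhausting the image by balls around
values $f(x)$, but change the radius. His radius in Item~d) is the
distance from $f(x)$ to the image of a sphere around $x$, and is
justified by injectivity of $f$ within that sphere. The machine must
therefore be told a region of injectivity, or calculate one from $f'$.
The radius we use in its place is correct for \emph{every} continuous
function. Injectivity and differentiability serve only to show that it
is positive for some choice of a parameter, and exhaustive search does
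the rest.

Topological tests for the existence of solutions are familiar from the
study of zeros; see \cite{FrommerLang} for tests based on
\person{Borsuk}'s theorem and \cite{Collins,FRZ} for computability
results. The topology we use is classical as well, and is credited in
Section~\ref{secClassical}. Our contribution is the direct passage from
there to Theorem~\ref{thZiegler}.

Section~\ref{secClassical} provides the radii and
Section~\ref{secEffective} the search. Section~\ref{secEffectivized}
combines them to prove Theorem~\ref{thZiegler} under weaker hypotheses.
Section~\ref{secTarski}, which is independent of the others, treats
semi-algebraic functions, and Section~\ref{secConclusion} comments on
uniformity in $f$.

\section{Classical Radius Estimates} \label{secClassical}
Throughout, $D$ denotes the closed unit ball and $S$ the unit sphere
of $\IR^m$. We rely on two textbook results,
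\textsf{Separation} \cite[\textsc{Theorem~11.3}]{Rockafellar} and the
\textsf{Borsuk--Ulam Theorem} \cite[\textsc{Theorem~2.1.1}]{Matousek}:

\begin{fact} \label{facClassical}
\begin{enumerate}
\item[a)] If $C\subseteq\IR^m$ is convex and $y\notin C$, then some
  $z\in S$ satisfies $\langle v,z\rangle\leq\langle y,z\rangle$ for all
  $v\in C$.
\item[b)] Let $r>0$. If $F:rD\to\IR^m$ is continuous and $F(-u)=-F(u)$
  whenever $|u|=r$, then $F$ has a zero.
\end{enumerate}
\end{fact}

Each of them yields a radius.

\begin{lemma} \label{lemRadii}
\begin{enumerate}
\item[a)] A convex set $C\subseteq\IR^m$ containing $y_0,\ldots,y_k$
  contains the open ball around $y_0$ of radius
  \[ \gamma(y_0,\ldots,y_k)\;:=\;
     \min_{z\in S}\;\max_{1\leq i\leq k}\;\langle y_i-y_0,z\rangle
     \enspace . \]
\item[b)] The image of any continuous $\varphi:D\to\IR^m$ contains the
  open ball around $\varphi(0)$ of radius
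  \[ \delta(\varphi)\;:=\;\min_{z\in S,\;0\leq t\leq1}
     \big|\varphi\big((1-t)z\big)-\varphi(-tz)\big| \enspace . \]
\end{enumerate}
\end{lemma}
Note that the two arguments $(1-t)z$ and $-tz$ lie in $D$ and are at
distance $1$.

\begin{proof}
a) For $y\notin C$, the vector $z$ from Fact~\ref{facClassical}a) gives
$\gamma(y_0,\ldots,y_k)\leq\langle y-y_0,z\rangle\leq|y-y_0|$.

b) Let $|y-\varphi(0)|<\delta(\varphi)$. Put $F(u):=\varphi(u)-y$ for
$u\in D$, and extend $F$ to $\frac32D$ by
\[ F\big((1+t)z\big)\;:=\;
   \varphi\big((1-t)z\big)-\varphi(-tz)-(1-2t)\big(y-\varphi(0)\big),
   \qquad z\in S,\;\;0\leq t\leq\tfrac12 \enspace . \]
At $t=0$ the two definitions agree, so $F$ is continuous. At
$t=\frac12$ its value is $\varphi(z/2)-\varphi(-z/2)$, which is odd
in $z$. Hence $F$ has a zero by Fact~\ref{facClassical}b). On the added
shell we have $|F|\geq\delta(\varphi)-|y-\varphi(0)|>0$. So the zero is
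a point $u\in D$, and $\varphi(u)=y$.
\qed\end{proof}

The deformation in b) is the customary one for deducing
\textsf{Domain Invariance} from \person{Borsuk}'s theorem; see
\cite[\textsc{Theorem~4.3}]{Deimling}, which underlies the original
proof too, or \cite{Sjogren} for an account without degrees. Its use
for non-injective functions belongs to the classical theory of
$\varepsilon$-maps, cf.~\cite{GranasDugundji}.

\section{Effective Openness by Exhaustive Search} \label{secEffective}
The only result we need from Recursive Analysis is that minima can be
computed \cite[\textsc{Corollary~6.2.5}]{Weihrauch}:

\begin{fact} \label{facMin}
Let $K$ be $S$ or $S\times[0,1]$, and let $W\subseteq\IR^d$ be open.
For continuous $g:W\times K\to\IR$, the function
$w\mapsto\min_{v\in K}g(w,v)$ is continuous. A procedure evaluating $g$
uniformly yields one evaluating this minimum.
\end{fact}

\begin{lemma} \label{lemSearch}
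Let $X\subseteq\IR^n$ be r.e.~open and $f:X\to\IR^m$ computable.
Suppose each rational ball $B\subseteq X$ comes with an open set
$W_B\subseteq B\times\IR^d$ and a continuous $\sigma_B:W_B\to\IR$ such
that
\begin{enumerate}
\item[i)] given $B$, one can enumerate the rational points of $W_B$ and
  evaluate $\sigma_B$ at them;
\item[ii)] $B\big(f(x),\sigma_B(x,w)\big)\subseteq f[B]$ for all
  $(x,w)\in W_B$;
\item[iii)] for each $x\in B$ there is some $w$ with $(x,w)\in W_B$ and
  $\sigma_B(x,w)>0$.
\end{enumerate}
Then $f$ is open and effectively open.
\end{lemma}
\begin{proof}
For $x_0\in B$, the set
$\{(x,w)\in W_B:|f(x_0)-f(x)|<\sigma_B(x,w)\}$ is open. By iii) it
contains a point $(x_0,w)$, and therefore also a rational point.
Together with ii), this shows
\begin{equation} \label{eqUnion}
 f[B]\;=\;\bigcup_{(x,w)\in W_B\text{ rational}}
   B\big(f(x),\sigma_B(x,w)\big) \enspace .
\end{equation}
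In particular $f$ is open. Given a list $(B_j)_j$ with union
$U\subseteq X$, dove-tail over all $j$, all rational
$(x,w)\in W_{B_j}$ and all rational balls $B(c,s)\subseteq\IR^m$. Print
$B(c,s)$ as soon as
\[ |c-f(x)|+s\;<\;\sigma_{B_j}(x,w) \]
is confirmed; this strict inequality is semi-decidable by i). By
(\ref{eqUnion}), the printed balls have union $\bigcup_jf[B_j]=f[U]$.
\qed\end{proof}

\section{The Effective Open Mapping Theorems} \label{secEffectivized}
We prove the following strengthening of Theorem~\ref{thZiegler}.

\begin{theorem} \label{thMain}
For r.e.~open $X\subseteq\IR^n$, a computable $f:X\to\IR^m$ is open and
effectively open in each of these cases:
\begin{enumerate}
\item[a)] $f[B]$ is open and convex for every rational ball
  $B\subseteq X$.
\item[b)] $f$ is differentiable and $\rank f'(x)=m$ for all $x\in X$.
\item[c)] $m=n$ and $f$ is locally injective.
\end{enumerate}
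\end{theorem}

\begin{proof}[Theorem~\ref{thZiegler}]
Item~a) follows from Theorem~\ref{thMain}a); for $m=1$, the set $f[B]$
is connected and hence convex. Items~b) and c) are special cases of
Theorem~\ref{thMain}b). Items~d) and e) are special cases of
Theorem~\ref{thMain}c).
\qed\end{proof}

To prove Theorem~\ref{thMain}, fix a rational ball
$B=B(a,r)\subseteq X$. We supply the data required by
Lemma~\ref{lemSearch}.

\subsection{Proof of Theorem~\ref{thMain}a)}
Let $W_B$ be the Cartesian power $B^{2m+1}$ and
\[ \sigma_B(x,w_1,\ldots,w_{2m})\;:=\;
   \gamma\big(f(x),f(w_1),\ldots,f(w_{2m})\big) \enspace . \]
Continuity and i) follow from Fact~\ref{facMin}, and ii) from
Lemma~\ref{lemRadii}a). For iii), let $x\in B$ and let
$e_1,\ldots,e_m$ be the standard basis. For small $\varepsilon>0$, the
open set $f[B]$ contains the $2m$ points $f(x)\pm\varepsilon e_i$. Take
pre-images in $B$ of these points as $w_1,\ldots,w_{2m}$. Then
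$\sigma_B$ has the value $\varepsilon\cdot\min_{z\in S}\max_i|z_i|>0$.
\qed

\subsection{Proof of Theorem~\ref{thMain}b) and c)}
Let $\|A\|$ be the Euclidean norm of the entries of a matrix $A$, so
that $|Au|\leq\|A\|$ for $u\in D$. Put
\begin{align*}
 W_B&\;:=\;\big\{(x,A)\in\IR^n\times\IR^{n\times m}:
      |x-a|+\|A\|<r\big\} \enspace , \\
 \sigma_B(x,A)&\;:=\;\delta(\varphi_{x,A}), \qquad\text{where }\;
      \varphi_{x,A}(u):=f(x+Au)\;\text{ for }u\in D \enspace .
\end{align*}
For $(x,A)\in W_B$, all the points $x+Au$ lie in $B$. So continuity and
i) follow from Fact~\ref{facMin}, and ii) from Lemma~\ref{lemRadii}b).
It remains to check iii). Let $x\in B$, and note that $(x,A)\in W_B$
for all sufficiently small $A$.

In case b), choose a matrix $R$ with $f'(x)R=I$ and put
$A:=\varepsilon R$. By the definition of the derivative, every small
enough $\varepsilon>0$ satisfies
\[ |f(x+\varepsilon Ru)-f(x)-\varepsilon u|\;\leq\;\varepsilon/3
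   \qquad\text{for all }u\in D \enspace . \]
Thus $\varphi_{x,A}$ sends points at distance $1$ to points at distance
at least $\varepsilon/3$, and $\sigma_B(x,A)\geq\varepsilon/3>0$.

In case c), put $A:=\varepsilon I$ with $\varepsilon>0$ so small that
$\varphi_{x,A}$ is injective. Then $\sigma_B(x,A)$ is the minimum of a
positive continuous function on a compact set, hence positive.
\qed

\section{Semi-Algebraic Functions} \label{secTarski}
Call a set \emph{semi-algebraic over $\IRc$} if it is a finite Boolean
combination of solution sets of polynomial inequalities with computable
real coefficients. A function is called so if its graph is.
\person{Tarski}'s \textsf{Quantifier Elimination} says that every set
defined by a first-order formula over the ordered field $\IR$ with
computable coefficients is of this kind \cite[\textsc{Chapter~2}]{BPR}.

The next result is \cite[\textsc{Theorem~21}]{Ziegler}, without the
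hypothesis that $f$ be computable. The idea of eliminating quantifiers
from an inclusion of balls is taken from there. That proof goes on to
decide polynomial equations at rational points, and to show that the
modulus of openness is needed at rational points only
\cite[\textsc{Proposition~23, Lemma~24}]{Ziegler}. Both steps can be
omitted if centers and radii are all allowed to vary.

\begin{theorem} \label{thTarski}
If $X\subseteq\IR^n$ is open and $f:X\to\IR^m$ is open and
semi-algebraic over $\IRc$, then $X$ is r.e.~open and $f$ is
effectively open.
\end{theorem}
\begin{proof}
The set
\[ T\;:=\;\big\{(b,t,c,s):\;t,s>0,\;\;
     B(c,s)\subseteq f[B(b,t)\cap X]\big\} \]
is first-order definable from $\Graph(f)$. By Quantifier Elimination,
membership in $T$ depends only on the signs of finitely many non-zero
polynomials with computable coefficients. Call a point \emph{generic}
if none of them vanishes there. The generic points form a dense open
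set, so the generic rational points are dense. Moreover the generic
rational points of $T$ can be enumerated, because strict inequalities
are semi-decidable.

Given any rational ball $B=B(a,r)\subseteq\IR^n$, print $B(c,s)$ for
each generic rational $(b,t,c,s)\in T$ with $|b-a|+t<r$. All these
balls lie in $f[B\cap X]$. Conversely, let $x\in B\cap X$. Choose
$\varepsilon>0$ with $|x-a|+2\varepsilon<r$ and then, by openness,
$\eta>0$ with $B(f(x),2\eta)\subseteq f[B(x,\varepsilon)\cap X]$. Every
$(b,t,c,s)$ close enough to $(x,2\varepsilon,f(x),\eta)$ satisfies
\[ |b-a|+t<r, \qquad B(x,\varepsilon)\subseteq B(b,t), \qquad
   f(x)\in B(c,s)\subseteq B\big(f(x),2\eta\big) \]
and hence belongs to $T$. One of these tuples is generic and rational,
so $f(x)$ lies in a printed ball.

We have thus listed $f[B\cap X]$, and dove-tailing over a list for
$U\subseteq X$ yields $f[U]$. Finally, $X$ is a projection of
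$\Graph(f)$, so the inclusion $X\to\IR^n$ also satisfies the
hypotheses. Running its procedure on all rational balls enumerates $X$.
\qed\end{proof}

\section{Conclusion} \label{secConclusion}
All five items of Theorem~\ref{thZiegler} follow from one search,
applied to the two radii of Lemma~\ref{lemRadii}. The proof removes the
function $h$ from Item~d) and the conditions on $\overline{X}$ from
Item~e). In Item~c) the derivative need be neither continuous nor
computable; recall that a computable $C^1$ function can have an
uncomputable derivative \cite{Myhill}. No local inverse is constructed,
so the effective Inverse Function Theorem of \cite{Ziegler} is bypassed
rather than reproved.

\begin{remark}
The machines of Section~\ref{secEffectivized} access $f$ only by
evaluating it. For fixed $X$, Theorem~\ref{thMain} therefore holds
uniformly in $f$, given as a continuous function by a standard name
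\cite[\textsc{Section~6.1}]{Weihrauch}. Cases b) and c) share a single
machine. Whatever continuous $f$ it is given, this machine prints only
balls contained in $f[U]$; the hypotheses merely ensure that it prints
enough of them.
\end{remark}

\end{document}
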